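\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Over-coverage of Credible and Percentile Intervals\\ in Cube-Root and Monotone Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the frequentist coverage of credible intervals for functionals that do not obey a Bernstein--von Mises theorem. Monte Carlo evidence has indicated that equal-tailed credible intervals for a monotone function, and percentile bootstrap intervals for cube-root estimators, cover more often than their nominal level. We prove that this is so, asymptotically, at every level. The result holds under a Dirichlet process prior and for Efron's bootstrap. It applies to cube-root $M$-functionals in any dimension, including maximum score, to the Grenander functional, and to Tukey's median of a symmetric planar distribution. In particular, the Bayes--Chernoff distribution and its symmetric multivariate analog have strictly lighter tails than the uniform distribution, and the former gives mass at most $\gamma^{4-2\sqrt2-o(1)}$ to $[0,\gamma]$. The proof replaces the posterior by a Bayesian bootstrap, passes to a Gaussian limit, and applies the Gaussian isoperimetric inequality to the limiting posterior probability.
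\end{abstract}

\noindent\textbf{Keywords:} Bayes--Chernoff distribution, Bayesian bootstrap, cube-root asymptotics, Dirichlet process, Gaussian isoperimetry, percentile interval, Tukey median.

\section{Introduction}

Several classical estimators converge at the rate $n^{-1/3}$ and have a non-normal limit. Chernoff \cite{Ch} found this behavior for an estimator of the mode, and Prakasa Rao \cite{PR} for the Grenander estimator of a monotone density. Kim and Pollard \cite{KP} gave a general theory for plug-in estimators of functionals
\begin{equation}\label{eq:M}
\theta(P)=\argmax_{\theta}Pm_\theta,\qquad Pf=\int f\,dP,
\end{equation}
with a discontinuous criterion $m_\theta$. It includes the maximum score estimator of Manski \cite{Ma}. The bootstrap does not estimate the sampling distribution consistently in these problems, as was shown by Abrevaya and Huang \cite{AH}, L\'eger and MacGibbon \cite{LM}, Kosorok \cite{Ko}, and Sen, Banerjee and Woodroofe \cite{SBW}. Valid resampling intervals have therefore been obtained by changing the procedure. Delgado, Rodr\'iguez-Poo and Wolf \cite{DRW} used subsampling, and Cattaneo, Jansson and Nagasawa \cite{CJN} reshaped the criterion with an estimated Hessian. Kuchibhotla, Balakrishnan and Wasserman \cite{KBW} split the sample and relied only on median unbiasedness.

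Numerical work suggests that the unmodified intervals err on the safe side. L\'eger and MacGibbon \cite{LM} observed in simulations for Chernoff's estimator that the basic bootstrap interval under-covers, while the percentile interval over-covers. Chakraborty and Ghosal \cite{CG1,CG2} studied projection-posteriors for the value of a monotone regression function or density at a point. They showed that the equal-tailed interval of credibility $1-2\gamma$ has limiting coverage $\Pr(\gamma\le Z_B\le 1-\gamma)$, where
\begin{equation}\label{eq:ZB}
Z_B=\Pr\Big(\argmin_{t\in\R}\{W_1(t)+W_2(t)+t^2\}\ge0\,\Big|\,W_1\Big)
\end{equation}
and $W_1,W_2$ are independent two-sided standard Brownian motions. The law of $Z_B$ is called the Bayes--Chernoff distribution. Their Monte Carlo tables indicate that
\begin{equation}\label{eq:open}
\Pr(\gamma\le Z_B\le1-\gamma)>1-2\gamma,\qquad 0<\gamma<1/2.
\end{equation}
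This is the reverse of the under-coverage found by Cox \cite{Cox} in smoothing problems. Wang and Ghosal \cite{WG} derived the corresponding limit in multivariate isotonic regression and found the same effect numerically. Groeneboom and Jongbloed \cite{GJ} related the univariate credible intervals to percentile bootstrap intervals. We are not aware of a proof of \eqref{eq:open}, or of a coverage guarantee for the ordinary percentile interval in cube-root problems.

We prove \eqref{eq:open} and show that it is a case of a general principle. We start from the method used by Bhattacharya and Ghosal \cite{BG} for the multivariate $\ell_1$-median. They replaced the posterior Dirichlet process by the Bayesian bootstrap, so that a posterior draw of the functional becomes an approximate solution of a randomly weighted estimation problem, and then applied a Donsker theorem. In the limit, a draw is a function of $G+G'$, where the Gaussian process $G$ comes from the data and its independent copy $G'$ comes from the weights. For the $\ell_1$-median this function is linear, and a Bernstein--von Mises theorem follows.

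In our problems the function is not linear. Still, the posterior probability of falling below the true value converges in distribution to $Z=\Pr(G+G'\in D\mid G)$ for some set $D$. Whatever $D$ may be, the normal quantile of $Z$ is a $1$-Lipschitz function of $G$. This property of Gaussian measures is known; see Bakry and Ledoux \cite{BL} and Kuelbs and Li \cite{KL}, and Cohen, Rosenfeld and Kolter \cite{CRK} for its use in certifying classifiers. We combine it with the isoperimetric inequality of Borell \cite{Bo} and Sudakov and Tsirelson \cite{ST}. It follows that $Z$ is at least as concentrated as a uniform variable as soon as its median is $1/2$, and strictly more so unless $D$ is a half-space. In each application a reflection identifies the median.

Section 2 sets up the notation. Section 3 contains the coverage theorem for cube-root functionals and the general results behind it. Monotone functions are treated in Section 4 and Tukey's median in Section 5. Section 6 works out two examples, and Section 7 contains the proofs.

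\section{Background and Preliminaries}

We write $\Phi$ and $\phi$ for the standard normal distribution function and density, $|\cdot|$ for the Euclidean norm, and $\rightsquigarrow$ for weak convergence. The letter $C$ denotes a constant that may change from line to line. As usual, function classes are assumed to be suitably measurable, and maximizers are chosen measurably.

The observations $X_1,\dots,X_n$ are independent with law $P_0$ on a Euclidean space, and $\mathbb P_n$ is their empirical measure. Under the Dirichlet process prior $\mathrm{DP}(\alpha)$ with a fixed finite base measure $\alpha$, the posterior is $\mathrm{DP}(\alpha+n\mathbb P_n)$. The case $\alpha=0$ is the Bayesian bootstrap. By a \emph{draw} $P^*$ we mean either a sample from this posterior or the empirical measure of an Efron bootstrap sample. All our results hold for both schemes.

In both cases a draw can be represented as
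\begin{equation}\label{eq:rep}
P^*=c_n\Big(\frac1n\sum_{i=1}^n\xi_i\delta_{X_i}+R_n\Big).
\end{equation}
Here the $\xi_i\ge0$ are i.i.d., independent of the data, with mean and variance $1$, the factor $c_n>0$ tends to $1$ in probability, and the signed measure $R_n$ satisfies
\begin{equation}\label{eq:rem}
\E\,|R_n|f\le n^{-1}\alpha f+n^{-1/2}P_0f,\qquad f\ge0.
\end{equation}
For the posterior, take standard exponential $\xi_i$, let $nR_n$ be an independent gamma process with shape measure $\alpha$, and let $c_n$ normalize the total mass. For Efron's bootstrap, sample $X_1^*,X_2^*,\dots$ from $\mathbb P_n$ and take an independent Poisson variable $N$ with mean $n$. Let $\xi_i$ count the occurrences of the index $i$ among the first $N$ selections. Then the $\xi_i$ are i.i.d.\ Poisson, $c_n=1$, and $nR_n=\sum_{j\le n}\delta_{X_j^*}-\sum_{j\le N}\delta_{X_j^*}$. In this case \eqref{eq:rem} follows from $\E|N-n|\le\sqrt n$.

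For a real functional $\psi$ with true value $\psi_0$, define
\[
q_n(u)=\inf\{y:\Pr(\psi(P^*)\le y\mid X_1,\dots,X_n)\ge u\}.
\]
Thus $[q_n(\gamma),q_n(1-\gamma)]$ is the equal-tailed credible interval, or the percentile interval, of level $1-2\gamma$.

\begin{definition}
The intervals for $\psi$ are \emph{conservative} if, for every $0<\gamma<1/2$,
\[
\limsup_{n\to\infty}\Pr(\psi_0<q_n(\gamma))\le\gamma,\qquad
\limsup_{n\to\infty}\Pr(\psi_0>q_n(1-\gamma))\le\gamma .
\]
They are \emph{strictly conservative} if both inequalities are strict for every such $\gamma$.
\end{definition}

Let $G$ be a centered Gaussian element of a separable Fr\'echet space, such as $C(\R^k)$ with locally uniform convergence. Let $G',G_1,G_2,\dots$ be independent copies of $G$, and put $W=G+G'$. The reproducing kernel Hilbert space of $G$ is denoted by $\HH$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. To each $h\in\HH$ corresponds a measurable linear functional $\hat h$ such that $\hat h(G)\sim \mathrm N(0,\|h\|^2)$ and $\hat h(G+g)=\hat h(G)+\langle h,g\rangle$ a.s.\ for $g\in\HH$. For a Borel set $D$ we put
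\begin{equation}\label{eq:Z}
\pi(w)=\Pr(w+G'\in D),\qquad Z=\pi(G),\qquad A(u)=\Pr(Z\le u).
\end{equation}

\begin{definition}
The set $D$ is a \emph{half-space} if there are a unit vector $e\in\HH$ and $\beta\in\R$ such that $\ind_D(G+G')=\ind\{\hat e(G)+\hat e(G')\le\beta\}$ a.s.
\end{definition}

\section{Coverage theorem for cube-root functionals}

Let $\Theta\subset\R^k$ and $M(\theta)=P_0m_\theta$. Since the maximum in \eqref{eq:M} need not be attained, we let $\theta(P^*)$ be any point of $\Theta$ at which $P^*m_\theta$ is within $1/n$ of its supremum.

\begin{theorem}\label{th:cube}
Suppose that the following conditions hold at an interior point $\theta_0$ of $\Theta$.
\begin{enumerate}[label={\normalfont C\arabic*.}]
\item The class $\{m_\theta:\theta\in\Theta\}$ is uniformly bounded and VC-subgraph.
\item For every $\epsilon>0$, $\sup_{|\theta-\theta_0|>\epsilon}M(\theta)<M(\theta_0)$. Moreover, $M(\theta_0+t)=M(\theta_0)-\frac12t^TVt+o(|t|^2)$ with $V$ positive definite.
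\item For small $\delta$, $P_0\sup_{|t|\le\delta}|m_{\theta_0+t}-m_{\theta_0}|\le C\delta$. For $\theta,\theta'$ near $\theta_0$, $P_0|m_\theta-m_{\theta'}|\le C|\theta-\theta'|$.
\item For all $s,t\in\R^k$, $\delta^{-1}P_0(m_{\theta_0+\delta s}-m_{\theta_0+\delta t})^2\to L(s-t)$ as $\delta\downarrow0$, where $L(t)>0$ for $t\ne0$.
\end{enumerate}
Let $\psi(P)=\eta(\theta(P))$ and $\psi_0=\eta(\theta_0)$, where $\eta$ is differentiable at $\theta_0$ with gradient $a\neq0$. Then
\begin{enumerate}[label={\upshape(\roman*)}]
\item the intervals for $\psi$ are strictly conservative;
\item $q_n(u)-\psi_0=O_P(n^{-1/3})$ for every $0<u<1$.
\end{enumerate}
\end{theorem}

The conditions are of the type introduced by Kim and Pollard \cite{KP}. By the theorem, the ordinary intervals are asymptotically valid and shrink at the rate of the estimator. They need no tuning parameter and no estimate of $V$ or $L$. This does not conflict with the inconsistency of the bootstrap, which concerns the law of $\theta(P^*)$ around $\theta(\mathbb P_n)$. Coverage depends only on the conditional probability that $\psi(P^*)\le\psi_0$. The next subsection gives the results that control this probability.

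\subsection{Resampling a Gaussian limit}

\begin{theorem}\label{th:gauss}
Let $D$ be any Borel set, and let $Z$ and $A$ be as in \eqref{eq:Z}.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The function $u\mapsto\Phi^{-1}(A(u))-\Phi^{-1}(u)$, with values in $[-\infty,\infty]$, is nondecreasing on $(0,1)$.
\item If it takes the same finite value at two points, then $D$ is a half-space.
\item Suppose that $1/2$ is a median of $Z$. If $D$ is a half-space, then $Z$ is uniform on $[0,1]$. Otherwise,
\[
\Pr(Z\le\gamma)<\gamma\quad\text{and}\quad\Pr(Z\ge1-\gamma)<\gamma\qquad\text{for all }0<\gamma<1/2,
\]
and both probabilities are $o(\gamma)$ as $\gamma\to0$.
\end{enumerate}
\end{theorem}

The median condition is also necessary for the inequalities in (iii), as is seen by letting $\gamma\uparrow1/2$. When it fails, (i) still gives a bound. If $A(1/2)=\Phi(\beta)$ and $z=\Phi^{-1}(1-\gamma)$, then
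\[
\Pr(\gamma<Z\le1-\gamma)\ge\Phi(\beta+z)-\Phi(\beta-z),
\]
with equality for half-spaces. So, for a given median bias, the normal location problem has the lowest coverage.

\begin{theorem}\label{th:general}
Let $P_1^*,P_2^*,\dots$ be conditionally independent draws. Assume that there are $G$ and $D$ with the following properties.
\begin{enumerate}[label={\normalfont\arabic*.}]
\item For every $r\ge1$,
\[
\Pr(\psi(P_j^*)\le\psi_0\text{ for all }j\le r)\to\Pr(G+G_j\in D\text{ for all }j\le r).
\]
\item The number $1/2$ is a median of $Z$.
\item The set $D$ is not a half-space.
\end{enumerate}
Then the intervals for $\psi$ are strictly conservative. Under Conditions \textup{1} and \textup{2} alone they are conservative.
\end{theorem}

Condition 1 involves only unconditional convergence. The use of several replicates to express conditional convergence is discussed by B\"ucher and Kojadinovic \cite{BK}.

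\section{Coverage theorem for monotone functions}

For a distribution $P$ on $[0,\infty)$ and a point $x_0>0$, the Grenander functional is the right derivative at $x_0$ of the least concave majorant of $x\mapsto P[0,x]$. Applied to a posterior draw, it gives a projection-posterior for the value of a nonincreasing density.

\begin{theorem}\label{th:mono}
Let $Z_B$ be defined by \eqref{eq:ZB}.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every $0<\gamma<1/2$, $\Pr(Z_B\le\gamma)=\Pr(Z_B\ge1-\gamma)<\gamma$. In particular, \eqref{eq:open} holds.
\item For every $c<4-2\sqrt2\approx1.17$ and all sufficiently small $\gamma$, $\Pr(Z_B\le\gamma)\le\gamma^c$.
\item Let $P_0$ have a nonincreasing density $f_0$ on $[0,\infty)$ with $f_0'(x_0)<0$, and let $\alpha$ be a measure on $[0,\infty)$. Then the intervals for the Grenander functional, with $\psi_0=f_0(x_0)$, are strictly conservative, and $q_n(u)-\psi_0=O_P(n^{-1/3})$ for $0<u<1$.
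\end{enumerate}
\end{theorem}

Part (i) applies to every model in which the limiting coverage is given by the Bayes--Chernoff distribution, including those of \cite{CG1,CG2}. The recalibration proposed there therefore always lowers the credibility level, and omitting it does not harm validity. We do not know the best exponent in (ii).

\subsection{The multivariate Bayes--Chernoff distribution}

For $u,v\in[0,\infty)^k$, let $[-u,v]=\prod_j[-u_j,v_j]$. Let $G(u,v)$ be the continuous version of the mass given to this box by a standard white noise on $\R^k$. Given a drift $b:\R^k\to\R$ and a continuous function $w$, define
\[
a_w(u,v)=\frac{w(u,v)+\int_{[-u,v]}b}{\prod_j(u_j+v_j)},
\]
\[
T_1(w)=\sup_u\inf_va_w(u,v),\qquad T_2(w)=\inf_v\sup_ua_w(u,v),
\]
where $u$ and $v$ range over $(0,\infty)^k$. These are the local limits of the block max-min and min-max maps in isotonic regression. Wang and Ghosal \cite{WG} expressed the limiting coverage for the average of the two maps through variables of the form
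\[
Z_{B,k}=\Pr\big(T_1(G+G')+T_2(G+G')\le0\mid G\big).
\]
The basic drift is $b(x)=\sum_jc_jx_j^{p_j}$ with $c_j>0$ and odd $p_j$. It satisfies the conditions below.

\begin{theorem}\label{th:multi}
Let $k\ge1$, and suppose that the following conditions hold.
\begin{enumerate}[label={\normalfont C\arabic*.}]
\item The function $b$ is continuous and $b(-x)=-b(x)$.
\item For each $u\in(0,\infty)^k$, the mean of $b$ over $[-u,v]$ tends to $\infty$ as $|v|\to\infty$.
\end{enumerate}
Then $T_1(W)$ and $T_2(W)$ are a.s.\ finite, and
\[
\Pr(Z_{B,k}\le\gamma)=\Pr(Z_{B,k}\ge1-\gamma)<\gamma,\qquad0<\gamma<1/2.
\]
\end{theorem}

We make no claim for intervals based on $T_1$ or $T_2$ alone, since the reflection used in the proof interchanges the two.

\section{Coverage theorem for Tukey's median}

Over-coverage is not tied to the cube-root rate. The halfspace depth of $\theta\in\R^2$ is
\[
d(\theta,P)=\inf_{|u|=1}P\{x:u^T(x-\theta)\ge0\}.
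\]
Tukey's median $\theta(P^*)$ is any point whose depth is within $1/n$ of the supremum. For a symmetric law, the sample version converges at the rate $n^{-1/2}$ and its limit is a nonlinear function of a Gaussian process; see Nolan \cite{No} and Bai and He \cite{BH}. The $Z$-estimator theorem used in \cite{BG} for the $\ell_1$-median is therefore not available.

\begin{theorem}\label{th:tukey}
Let $P_0$ have a density $f_0$ on $\R^2$, and suppose that the following conditions hold.
\begin{enumerate}[label={\normalfont C\arabic*.}]
\item For some $\theta_0$ and all $x$, $f_0(\theta_0+x)=f_0(\theta_0-x)$.
\item The density is positive and continuously differentiable, and $\int|\nabla f_0|^2/f_0<\infty$.
\end{enumerate}
Let $\psi(P)=a^T\theta(P)$ and $\psi_0=a^T\theta_0$, where $a\ne0$. Then
\begin{enumerate}[label={\upshape(\roman*)}]
\item the intervals for $\psi$ are strictly conservative;
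\item $q_n(u)-\psi_0=O_P(n^{-1/2})$ for every $0<u<1$.
\end{enumerate}
\end{theorem}

As in the preceding sections, the statement concerns a fixed $P_0$. Uniformity in $P_0$ is not asserted.

\section{Examples}

\subsection{Chernoff's mode}

Let $m_\theta(x)=\ind\{|x-\theta|\le\rho\}$ on $\R^k$, with $\rho>0$ fixed. Suppose that $P_0$ has a positive, continuously differentiable density $f_0$. Then $M$ is twice continuously differentiable and vanishes at infinity. Hence C2 of Theorem \ref{th:cube} holds if $M$ has a unique maximizer $\theta_0$ with a nonsingular Hessian. Balls form a VC class, and C3 holds because $f_0$ is locally bounded. Polar coordinates around $\theta_0$ give C4 with
\[
L(t)=\rho^{k-1}\int_{|\omega|=1}|\omega^Tt|\,f_0(\theta_0+\rho\omega)\,d\omega .
\]
For $k=1$, this proves the asymptotic over-coverage suggested by the simulations in \cite{LM}.

\subsection{Maximum score}

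An observation is $(Y,S_0,S)\in\{0,1\}\times\R\times\R^k$, and
\[
m_\theta=(2Y-1)\ind\{S_0+S^T\theta\ge0\}.
\]
Put $U=S_0+S^T\theta_0$ and $\mu(u,s)=\E(2Y-1\mid U=u,S=s)$. Manski's median restriction gives $u\mu(u,s)\ge0$. Assume that $\E|S|^2<\infty$, that $|\mu(u,s)|\le C|u|$, and that $\mu$ has a derivative $\mu'(0,s)$ in $u$ at $0$. Assume also that the conditional density $p(u\mid s)$ of $U$ is bounded, and continuous at $u=0$. By dominated convergence,
\[
M(\theta_0+t)-M(\theta_0)=\E\int_{-S^Tt}^0\mu(u,S)p(u\mid S)\,du=-\tfrac12t^TVt+o(|t|^2),
\]
where $V=\E[\mu'(0,S)p(0\mid S)SS^T]$. Also, $M$ is nonincreasing along rays from $\theta_0$. So C2 holds if $V$ is positive definite. Half-spaces form a VC class, C3 follows from the boundedness of $p$, and C4 holds with $L(t)=\E[p(0\mid S)|S^Tt|]$. Thus the ordinary percentile interval for each coefficient is asymptotically valid.

\section{Proof}

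\subsection{Technical preliminaries}

We use four facts on Gaussian measures. The first three can be found in Sections 2.4, 2.5 and 4.3 of Bogachev \cite{Bog}, and the fourth is Lemma 2.6 of \cite{KP}.
\begin{enumerate}[label=(G\arabic*)]
\item \emph{Cameron--Martin formula.} For $h\in\HH$, the law of $G+h$ has density $\exp(\hat h-\|h\|^2/2)$ with respect to the law of $G$.
\item \emph{Zero-one law.} If $f$ is Borel and $f(G+h)=f(G)$ a.s.\ for each $h\in\HH$, then $f(G)$ is a.s.\ constant.
\item \emph{Isoperimetric inequality.} Let $S,S'$ be Borel sets such that $w+h\in S'$ whenever $w\in S$ and $\|h\|\le r$. Then $\Phi^{-1}(\Pr(G\in S'))\ge\Phi^{-1}(\Pr(G\in S))+r$.
\item A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, a.s.\ has at most one maximizer.
\end{enumerate}

The next three facts are from van der Vaart and Wellner \cite{VW}, Theorems 2.14.1, 2.5.2, 2.11.22 and 3.2.2. Here $\mathbb G_n$ is the empirical process of an i.i.d.\ sample from a law $P$. By their Lemma 2.6.18, the VC-subgraph property is preserved under addition of, or multiplication by, a fixed function.
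\begin{enumerate}[label=(E\arabic*)]
\item A VC-subgraph class with a square-integrable envelope $\bar f$ is Donsker. It satisfies $\E\sup_f|\mathbb G_nf|\le C(P\bar f^2)^{1/2}$, where $C$ depends only on the VC index.
\item Let $\{f_{n,t}:|t|\le R\}$ be VC-subgraph classes of bounded index, with $P(f_{n,s}-f_{n,t})^2\le C|s-t|$. Let their envelopes satisfy $P\bar f_n^2=O(1)$ and $P\bar f_n^2\ind\{\bar f_n>\epsilon\sqrt n\}\to0$ for all $\epsilon>0$. If the covariances converge, then $t\mapsto\mathbb G_nf_{n,t}$ converges weakly in the uniform norm to a continuous Gaussian process.
\item Suppose that processes on a Euclidean space converge weakly, uniformly on compact sets, to a continuous process with a unique maximizer. Then any tight sequence of their maximizers up to $o_P(1)$ converges weakly to that maximizer.
\end{enumerate}

\begin{lemma}\label{lem}
\begin{enumerate}[label={\upshape(\alph*)}]
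\item If $D$ is a half-space and $1/2$ is a median of $Z$, then $Z$ is uniform and
\[
\Pr(W+h\in D)=\Phi(-\langle e,h\rangle/\sqrt2),\qquad h\in\HH.
\]
In particular, $\Pr(W+h\in D)+\Pr(W-h\in D)=1$.
\item Let $\mathcal R$ be a continuous linear map that preserves the law of $G$. If $\ind_D(\mathcal RW)=1-\ind_D(W)$ a.s., then $Z$ and $1-Z$ have the same law.
\item Let $T$ be a real Borel function and $h\in\HH$. If $\lambda\mapsto T(W+\lambda h)$ is a.s.\ strictly increasing, then $\Pr(T(W)=0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Z=\Phi(\beta-\hat e(G))$, so $\beta=0$. By (G1), the identity defining a half-space remains true a.s.\ when $G$ is replaced by $G+h$.

(b) The variable $\pi(\mathcal RG)$ has the law of $Z$. It equals $\Pr(\mathcal RG+\mathcal RG'\in D\mid G)=1-Z$.

(c) The events $\{T(W+\lambda h)=0\}$, $\lambda\in\R$, are a.s.\ disjoint, so one of them is null. By (G1) all of them are null.
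\end{proof}

\subsection{Proof of Theorems \ref{th:gauss} and \ref{th:general}}

Put $F=\Phi^{-1}\circ\pi$. This is a Borel function with values in $[-\infty,\infty]$.

\begin{proof}[Proof of Theorem \ref{th:gauss}\textup{(i)}]
Let $S$ be a Borel set with $\Pr(G'\in S)=\Phi(s)$, and let $h\in\HH$ be nonzero. By (G1),
\[
\Pr(G'+h\in S)=\E\big[\ind_S(G')\exp(\hat h(G')-\|h\|^2/2)\big].
\]
By the Neyman--Pearson lemma, the right side is largest for $S=\{\hat h\ge-s\|h\|\}$, where it equals $\Phi(s+\|h\|)$. Taking $S=D-w$ gives
\begin{equation}\label{eq:lip}
F(w+h)\le F(w)+\|h\|\qquad\text{for all }w\text{ and all }h\in\HH.
\end{equation}
Hence (G3) applies to the sets $\{F\le s\}$ and $\{F\le s+r\}$. It yields $\Phi^{-1}(A(\Phi(s+r)))\ge\Phi^{-1}(A(\Phi(s)))+r$, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}\textup{(ii)}]
Equality in the finite-dimensional isoperimetric inequality was characterized by Carlen and Kerce \cite{CK}. The special form of $F$ allows a direct argument here. By (i), there are $s_1<s_2$ and $c\in\R$ with
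\begin{equation}\label{eq:flat}
\Pr(F(G)\le s)=\Phi(s+c),\qquad s_1\le s\le s_2.
\end{equation}

Define $\nabla\pi(w)\in\HH$ by $\langle\nabla\pi(w),h\rangle=\E[\ind_D(w+G')\hat h(G')]$. By (G1) and the Cauchy--Schwarz inequality, for $\|h\|\le1$,
\begin{equation}\label{eq:taylor}
|\pi(w+h)-\pi(w)-\langle\nabla\pi(w),h\rangle|\le\big(\exp(\|h\|^2)-1-\|h\|^2\big)^{1/2}\le\|h\|^2.
\end{equation}
When $F(w)$ is finite, put $\ell(w)=\|\nabla\pi(w)\|/\phi(F(w))$. For a unit vector $e$, the Neyman--Pearson lemma gives $-\langle\nabla\pi(w),e\rangle\le\phi(F(w))$, with equality if and only if
\begin{equation}\label{eq:half}
\ind_D(w+G')=\ind\{\hat e(G')\le F(w)\}\quad\text{a.s.}
\end{equation}
Thus $\ell\le1$. If $\ell(w)=1$, then \eqref{eq:half} holds with $e=e(w)=-\nabla\pi(w)/\|\nabla\pi(w)\|$.

We next show that $\ell(G)=1$ with positive probability. Let $f$ be $F$ truncated to $[s_1,s_2]$, and let $f_r(w)=\inf_{\|h\|\le r}f(w+h)$. By \eqref{eq:lip} and the separability of $\HH$, the function $f_r$ is Borel and $0\le f-f_r\le r$. For $s_1\le s<s_2$, (G3) and \eqref{eq:flat} give $\Pr(f_r(G)\le s)\ge\Phi(s+c+r)$. Therefore
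\[
\E\,\frac{f(G)-f_r(G)}r\ge\int_{s_1}^{s_2}\frac{\Phi(s+c+r)-\Phi(s+c)}r\,ds .
\]
As $r\downarrow0$, the right side tends to $\Pr(s_1<F(G)\le s_2)>0$. By \eqref{eq:taylor} and \eqref{eq:lip}, $(f-f_r)/r$ tends to $\ell$ on $\{s_1<F\le s_2\}$ and to $0$ elsewhere. Bounded convergence and $\ell\le1$ now show that $\ell(G)=1$ a.s.\ on this event.

Let $S=\{w:|F(w)|<\infty,\ \ell(w)=1\}$, and take $w\in S$ and $h\in\HH$. By (G1) we may replace $G'$ by $G'+h$ in \eqref{eq:half}. It follows that
\[
w+h\in S,\qquad e(w+h)=e(w),\qquad F(w+h)=F(w)-\langle e(w),h\rangle .
\]
By (G2), $G\in S$ a.s. Applying (G2) to the coordinates of $e(\cdot)$ shows that $e(G)$ is a.s.\ a constant $e$. A further application shows that $F(G)+\hat e(G)$ is a.s.\ a constant $\beta$. By \eqref{eq:half} and Fubini's theorem, $D$ is a half-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}\textup{(iii)}]
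The half-space case is Lemma \ref{lem}(a). Otherwise, let $\Delta$ be the function in (i). For $u<1/2$ we have $A(u)\le1/2$, so $\Delta(u)\le-\Phi^{-1}(u)$. Letting $u\uparrow1/2$ and using (i) gives $\Delta\le0$ on $(0,1/2)$. If $\Delta(\gamma)=0$ for some $\gamma<1/2$, then $\Delta$ vanishes on $[\gamma,1/2)$, contrary to (ii). Hence $A(\gamma)<\gamma$. For $\gamma<1/4$, we also get
\[
A(\gamma)\le\Phi\big(\Phi^{-1}(\gamma)+\Delta(1/4)\big)=o(\gamma).
\]
The upper tail is handled by passing to the complement of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $Z_n=\Pr(\psi(P^*)\le\psi_0\mid X_1,\dots,X_n)$. Condition 1 says that $\E Z_n^r\to\E Z^r$ for all $r$. These variables lie in $[0,1]$, so $Z_n\rightsquigarrow Z$. The event $\psi_0<q_n(\gamma)$ implies $Z_n\le\gamma$, and the event $\psi_0>q_n(1-\gamma)$ implies $Z_n\ge1-\gamma$. The portmanteau theorem and Theorem \ref{th:gauss}(iii) finish the proof.
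\end{proof}

For the statements on rates, note that Markov's inequality gives
\begin{equation}\label{eq:quant}
\Pr(|q_n(u)-\psi_0|>y)\le\frac{\Pr(|\psi(P^*)-\psi_0|>y)}{\min(u,1-u)} .
\end{equation}

\subsection{Proof of Theorem \ref{th:cube}}

We first study the limit process and then verify the conditions of Theorem \ref{th:general}. We may assume that $\theta_0=0$ and, after subtracting $m_0$, that $m_0=0$.

By C1, C3 and C4, the function $L$ is even and homogeneous of degree one, $\sqrt L$ is subadditive, and $L(t)\le C|t|$. In particular $L$ is continuous. Let $G$ be the continuous centered Gaussian process with $G(0)=0$ and $\E(G(s)-G(t))^2=L(s-t)$. By scaling, $\E\sup_{|t|\le R}|G(t)|=C\sqrt R$. The Borel--Cantelli lemma along dyadic $R$ then gives $G(t)=o(|t|)$ a.s.\ as $|t|\to\infty$. Together with (G4), this shows that
\[
Y(t)=W(t)-\tfrac12t^TVt
\]
has a unique maximizer $\tau$. Define
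\[
D=\Big\{w:\sup_{a^Tt\le0}\big(w(t)-\tfrac12t^TVt\big)\ge\sup_{a^Tt\ge0}\big(w(t)-\tfrac12t^TVt\big)\Big\}.
\]
Almost surely, $W\in D$ if and only if $a^T\tau\le0$.

We need a supply of elements of $\HH$. The function $\exp(-L)$ is positive definite, because $\exp(-L(s-t))=\E\exp\{i\sqrt2(G(s)-G(t))\}$. It is therefore the characteristic function of a symmetric $1$-stable law. By Theorem 2.4.3 of \cite{SaT},
\[
L(t)=\int|\omega^Tt|\,\sigma(d\omega)
\]
for a finite measure $\sigma$ on the unit sphere. Thus $G(t)$ can be realized as the integral of a white noise with control measure $\sigma(d\omega)\,dy$ over the oriented intervals from $y=0$ to $y=\omega^Tt$. Consequently, $\HH$ contains every function
\begin{equation}\label{eq:rkhs}
t\mapsto\int\{\chi(\omega,\omega^Tt)-\chi(\omega,0)\}\,\sigma(d\omega)
\end{equation}
with $\chi$ smooth and compactly supported.

\begin{lemma}\label{lem:atom}
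We have $\Pr(a^T\tau=0)=0$.
\end{lemma}

\begin{proof}
The Cameron--Martin theorem was used for a similar purpose by Cattaneo, Cox, Jansson and Nagasawa \cite{CCJN}. Suppose that $\Pr(a^T\tau=0,\ |\tau|<R)>0$ for some $R$. In \eqref{eq:rkhs}, take $\chi(\omega,y)=y\,\omega^Tz$ for $|y|\le R$. The matrix $\int\omega\omega^Td\sigma$ is nonsingular by C4. So every linear function agrees on the ball $\{|t|\le R\}$ with an element of $\HH$.

For $s\in\R^k$, the process $Y(s+t)-Y(s)$ has the law of $Y(t)-t^TVs$. By (G1), its restriction to the ball has a law equivalent to that of $Y$. Hence, with positive probability, $Y$ has a local maximizer on the hyperplane $\{t:a^Tt=a^Ts\}$.

By (G4), a.s.\ every local maximizer of $Y$ is the unique maximizer over some closed ball with rational center and radius. These are countably many random vectors. Their laws cannot charge uncountably many disjoint hyperplanes, which is a contradiction.
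\end{proof}

\begin{proof}[Verification of Condition \textup{1} in Theorem \ref{th:general}]
By \eqref{eq:rep}, $\theta^*=\theta(P^*)$ maximizes
\[
M_n(\theta)=\frac1n\sum_{i=1}^n\xi_im_\theta(X_i)+R_nm_\theta
\]
up to $O_P(n^{-1})$. The functions $(x,\xi)\mapsto\xi m_\theta(x)$ form a VC-subgraph class. By (E1) and \eqref{eq:rem}, $\sup_\theta|M_n-M|=O_P(n^{-1/2})$, so $\theta^*\to0$ in probability by C2.

Let $\bar m_\delta=\sup_{|\theta|\le\delta}|m_\theta|$. By C1 and C3, $\E\,\xi^2\bar m_\delta^2(X)\le C\delta$. Hence, for $n^{-1/3}\le\delta\le\delta_0$ with $\delta_0$ small,
\[
\E\sup_{|\theta|\le\delta}|M_n(\theta)-M(\theta)|\le C\big(\sqrt{\delta/n}+n^{-1}+\delta n^{-1/2}\big)\le C\sqrt{\delta/n}.
\]
On the shell $2^j<n^{1/3}|\theta|\le2^{j+1}$ inside this neighborhood, $M(\theta)\le-4^jn^{-2/3}/C$. For large $j$, the probability that $M_n$ exceeds $-n^{-2/3}$ somewhere on the shell is therefore at most $C2^{-3j/2}$. Since $M_n(0)=0$, summing over $j$ gives $\theta^*=O_P(n^{-1/3})$. In view of \eqref{eq:quant}, this proves part (ii) of Theorem \ref{th:cube}.

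Put $f_{n,t}(x,\xi)=n^{1/6}\xi\,m_{n^{-1/3}t}(x)$. By C2, C3 and \eqref{eq:rem}, uniformly in $|t|\le R$,
\begin{equation}\label{eq:local}
n^{2/3}M_n(n^{-1/3}t)=\mathbb G_nf_{n,t}-\tfrac12t^TVt+o_P(1).
\end{equation}
The envelope $n^{1/6}\xi\,\bar m_{Rn^{-1/3}}$ has a bounded second moment. It exceeds $\epsilon\sqrt n$ only if $\xi>\epsilon n^{1/3}/C$, and $\xi$ is independent of $X$, so the Lindeberg condition holds. The increment condition in (E2) follows from C1 and C3.

Now take $r$ draws, with independent weights $\xi_i^{(1)},\dots,\xi_i^{(r)}$. We have $\E\,\xi^{(j)}\xi^{(l)}=1+\ind\{j=l\}$ and $\E f_{n,t}\to0$. So the covariance between the $j$th process at $s$ and the $l$th process at $t$ tends to
\[
(1+\ind\{j=l\})\,\{L(s)+L(t)-L(s-t)\}/2 .
\]
This is the covariance of $(G+G_j)_{j\le r}$. By (E2) and the Lindeberg--Feller theorem, the $r$ processes in \eqref{eq:local} converge jointly to $G(t)+G_j(t)-\frac12t^TVt$, $j\le r$.

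Let $\tau_j$ be the maximizers of these limits. Applying (E3) to the sum of the $r$ processes, as a function on $\R^{kr}$, and then the delta method, we get
\[
\big(n^{1/3}(\psi(P_j^*)-\psi_0)\big)_{j\le r}\rightsquigarrow(a^T\tau_j)_{j\le r}.
\]
Condition 1 follows from Lemma \ref{lem:atom}.
\end{proof}

\begin{proof}[Verification of Condition \textup{2}]
The map $(\mathcal Rw)(t)=w(-t)$ preserves the law of $G$ and changes $\tau$ into $-\tau$. By Lemmas \ref{lem:atom} and \ref{lem}(b), $Z$ is symmetric about $1/2$.
\end{proof}

\begin{proof}[Verification of Condition \textup{3}]
We construct $h\in\HH$ such that large multiples of both $h$ and $-h$ push the maximizer into $\{a^Tt>0\}$.

Let $|\sigma|$ be the total mass of $\sigma$, and let $2c=\min_{|t|=1}L(t)>0$. Choose $s,s'$ at distance at least $1$ from $\{a^Tt\le0\}$ such that $\sigma\{\omega:\omega^T(s-s')=0\}=0$. By Fubini's theorem, almost every difference $s-s'$ has this property. For a unit vector $t$ we have $L(t)\le\delta|\sigma|+\sigma\{|\omega^Tt|>\delta\}$. So, for small $\delta>0$,
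\[
\sigma\{|\omega^Tt|>\delta\}\ge c\quad\text{for all }|t|\ge1,\qquad\sigma\{|\omega^T(s-s')|\le\delta\}\le c/2.
\]

Let $\zeta$ be smooth and supported in $[-\delta,\delta]$, with $0\le\zeta\le1=\zeta(0)$. Put
\[
J(t)=\int\zeta(\omega^Tt)\,\sigma(d\omega),\qquad h_0(t)=J(t-s)-J(t-s').
\]
Then $h=h_0-h_0(0)$ belongs to $\HH$ by \eqref{eq:rkhs}. On $\{a^Tt\le0\}$ we have $|h_0|\le|\sigma|-c$, whereas $h_0(s)$ and $-h_0(s')$ are both at least $|\sigma|-c/2$. Since $Y$ is bounded above, both $\Pr(W+\lambda h\in D)$ and $\Pr(W-\lambda h\in D)$ tend to $0$ as $\lambda\to\infty$. By Lemma \ref{lem}(a), $D$ is not a half-space.
\end{proof}

\subsection{Proof of Theorem \ref{th:mono}}

\begin{proof}[Proof of \textup{(i)}]
In the preceding subsection, take $k=1$, $L(t)=|t|$, $V=2$ and $a=1$. Replacing $W_i(t)$ by $-W_i(-t)$ in \eqref{eq:ZB} shows that $Z_B$ has the law of $Z$. The verifications of Conditions 2 and 3 involve only the limit process, so Theorem \ref{th:gauss}(iii) applies.
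\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We keep this notation, so that $\|h\|^2=\int(h')^2$. Let $\kappa=\frac12\sqrt{2+\sqrt2}$. Then $\kappa^{-2}=4-2\sqrt2$ and $\kappa+\sqrt{1-\kappa^2}=\sqrt2\,\kappa$. Fix $0<\epsilon<1$. Choose $K$ such that
\[
S=\{w:|w(t)|\le K(1+|t|)\text{ for all }t\}
\]
has probability at least $1/2$. We claim that, for all large $r$ and each $h$ with $\|h\|\le r$, there is $g\in\HH$ with
\begin{equation}\label{eq:claim}
\|g\|\le(\kappa+\epsilon)r,\qquad w+w'+h+g\in D\quad\text{for all }w,w'\in S.
\end{equation}

The claim gives $\pi(w+h+g)\ge1/2$ for $w\in S$, and hence $F(w+h)\ge-(\kappa+\epsilon)r$ by \eqref{eq:lip}. By (G3), $\Pr(F(G)<-(\kappa+\epsilon)r)\le\Phi(-r)$. Taking $\gamma=\Phi(-(\kappa+2\epsilon)r)$, we obtain
\[
A(\gamma)\le\Phi(-r)=\gamma^{(\kappa+2\epsilon)^{-2}+o(1)},
\]
which proves (ii).

To prove the claim, let $r_+$ and $r_-$ be the norms of the restrictions of $h$ to the positive and negative half-lines. For $\rho\ge\sqrt r$, put $t_\rho=((1+\epsilon)\rho/4)^{2/3}$. On $[0,\infty)$, let $g$ be the smallest multiple of $-h$ for which $h+g$ has norm at most $\rho$ there. On $(-\infty,0]$, let $g$ be linear on $[-t_\rho,0]$ and constant beyond, with
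\[
(h+g)(-t_\rho)=(1+\epsilon)\rho\sqrt{t_\rho}=4t_\rho^2.
\]

On the positive half-line, $(w+w'+h+g)(t)-t^2$ is at most
\[
\sup_{t\ge0}\{\rho\sqrt t-t^2+2K(1+t)\}=3(\rho/4)^{4/3}(1+o(1)),\qquad\rho\to\infty.
\]
At $-t_\rho$ it is at least $3t_\rho^2-2K(1+t_\rho)$, which is larger once $r$ is large. So the inclusion in \eqref{eq:claim} holds for every $\rho\ge\sqrt r$. Moreover,
\[
\|g\|^2\le\max(r_+-\rho,0)^2+\big((1+\epsilon)\rho+|h(-t_\rho)|/\sqrt{t_\rho}\big)^2 .
\]
It remains to choose $\rho$.

Suppose that $r_+\le\kappa r$. Hardy's inequality gives $\int_0^\infty h(-t)^2t^{-2}\,dt\le4r^2$. As $\rho$ ranges over $[r^{1/2},r^{3/4}]$, $\log t_\rho$ ranges over an interval of length $(\log r)/6$. So some such $\rho$ has $h(-t_\rho)^2/t_\rho\le24r^2/\log r$. For this choice, $\|g\|\le\kappa r+o(r)$.

Suppose that $r_+>\kappa r$. Since $r_+^2+r_-^2\le r^2$, we have $r_-<r_+$ and $r_++r_-\le\sqrt2\,\kappa r$. Take $\rho=(r_+-r_-)/2+\sqrt r$ and use $|h(-t)|\le r_-\sqrt t$. Then
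\[
\|g\|\le(r_++r_-)/\sqrt2+\epsilon r/2+2\sqrt r .
\]
In both cases \eqref{eq:claim} holds for large $r$, uniformly in $h$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $c=f_0(x_0)>0$ and $m_\theta(x)=\ind\{x\le\theta\}-c\theta$. For every $P$, the function $\theta\mapsto Pm_\theta$ is upper semicontinuous on $[0,\infty)$, and its maximizers lie in $\Theta=[0,1/c]$. Let $\theta(P)$ be the smallest one. Since $cx_0<P_0[0,x_0]\le1$, the point $x_0$ is interior to $\Theta$. The function $M$ is concave, and C1--C4 hold with $\theta_0=x_0$, $V=-f_0'(x_0)$ and $L(t)=c|t|$.

Let $\hat M$ be the least concave majorant of $\theta\mapsto P^*m_\theta$ on $[0,\infty)$. It has the same maximum and the same smallest maximizer, and its right derivative at $x_0$ is $\psi(P^*)-c$. This gives the switch relation of Groeneboom \cite{Gr}:
\[
\psi(P^*)\le c\iff\theta(P^*)\le x_0 .
\]
So the conditions of Theorem \ref{th:general}, already verified for $\theta(P^*)$, hold for $\psi$.

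For the rate, put $\delta=n^{-1/3}$. By concavity,
\[
|\psi(P^*)-c|\le\delta^{-1}\max_\pm\big(P^*m_{\theta(P^*)}-P^*m_{x_0\pm\delta}\big).
\]
The right side is $O_P(n^{-1/3})$, by \eqref{eq:local} and the tightness of $n^{1/3}(\theta(P^*)-x_0)$. Now apply \eqref{eq:quant}.
\end{proof}

\subsection{Proof of Theorem \ref{th:multi}}

Here $\HH$ consists of the functions $h_\chi(u,v)=\int_{[-u,v]}\chi$ with $\chi\in L_2(\R^k)$. Let $D$ be the set on which $T_1$ and $T_2$ are finite and $T_1+T_2\le0$. Write $\iota=(1,\dots,1)$. We first show that the extrema defining $T_1(W)$ are attained. This rests on two almost sure properties of $W$.

The first is
\begin{equation}\label{eq:growth}
\sup_{u,v}\frac{|W(u,v)|}{\prod_j(1+u_j+v_j)}<\infty .
\end{equation}
Indeed, for integers $i_1,\dots,i_k\ge0$, the expected supremum of $|W|$ over $\{u_j+v_j\le2^{i_j},\ j\le k\}$ equals $C\prod_j2^{i_j/2}$ by scaling. The expectation of the left side of \eqref{eq:growth} is therefore at most $C\sum_i\prod_j2^{-i_j/2}<\infty$.

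For the second, fix $j$ and an integer $R\ge1$. Let $v^s$ be $\iota$ with its $j$th coordinate replaced by $s$. Then there are arbitrarily small $s>0$ such that
\begin{equation}\label{eq:small}
W(u,v^s)\le-\sqrt s\qquad\text{for all }u\in[0,R]^k\text{ with }u_j=0 .
\end{equation}
By scaling, the probability of \eqref{eq:small} does not depend on $s$. It is positive because $W(0,v^s)$ is independent of the bounded process $W(u,v^s)-W(0,v^s)$. Hence, with positive probability, \eqref{eq:small} holds for infinitely many $s=2^{-i}$. This is a tail event for the independent noises in the slabs $\{2^{-i-1}<x_j\le2^{-i}\}$, so its probability is $1$.

By \eqref{eq:growth} and C2, for each $u\in(0,\infty)^k$ the function $a_W(u,\cdot)$ attains its infimum $I(u)$ on $[0,\infty)^k$. The function $I$ is upper semicontinuous. By \eqref{eq:growth}, C1 and C2, $I(u)\le a_W(u,\iota)\to-\infty$ as $|u|\to\infty$. For $s\le1$ satisfying \eqref{eq:small}, continuity gives, uniformly in $u\in(0,R]^k$,
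\[
\limsup_{u_j\to0}I(u)\le-s^{-1/2}(R+1)^{1-k}+\max_{[-R,1]^k}|b| .
\]
So $I(u)\to-\infty$ as $u_j\to0$ as well. Thus $I$ attains its supremum $T_1(W)$, which is finite. The same conclusions hold simultaneously for all $W+h_\chi$ with bounded $\chi$, because $a_W$ then changes by a bounded continuous function.

\begin{proof}[Verification of Condition \textup{2} in Theorem \ref{th:general}]
The map $(\mathcal Rw)(u,v)=-w(v,u)$ preserves the law of $G$. By C1, $a_{\mathcal Rw}(u,v)=-a_w(v,u)$. Hence $T_1(\mathcal Rw)=-T_2(w)$ and $T_2(\mathcal Rw)=-T_1(w)$. In particular, $T_2(W)$ is finite.

Take a bounded, strictly positive $\chi\in L_2$, and write $a_\lambda$ for $a_{W+\lambda h_\chi}$. Given $\lambda<\lambda'$, let $u$ attain $T_1(W+\lambda h_\chi)$, and let $v$ minimize $a_{\lambda'}(u,\cdot)$. Then
\[
T_1(W+\lambda'h_\chi)\ge a_{\lambda'}(u,v)>a_\lambda(u,v)\ge T_1(W+\lambda h_\chi).
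\]
Also, $T_2(W+\lambda h_\chi)$ is nondecreasing in $\lambda$. By Lemma \ref{lem}(c), $T_1(W)+T_2(W)\ne0$ a.s. By Lemma \ref{lem}(b), $Z_{B,k}$ is symmetric about $1/2$.
\end{proof}

\begin{proof}[Verification of Condition \textup{3}]
Choose a bounded $\chi$ supported in $[-2,0]^k$, with integral $1$ over $[-1,0]^k$ and integral $-1$ over $[-2,0]^k$. Then $h_\chi(\iota,v)=1$ and $h_\chi(2\iota,v)=-1$ for all $v$. The numerators of $a_W(\iota,v)$ and $a_W(2\iota,v)$ are positive for large $|v|$, so they are bounded below. Therefore both $T_1(W+\lambda h_\chi)$ and $T_1(W-\lambda h_\chi)$ are positive for large $\lambda$. Since $T_2\ge T_1$, both probabilities $\Pr(W\pm\lambda h_\chi\in D)$ tend to $0$. By Lemma \ref{lem}(a), $D$ is not a half-space.
\end{proof}

The theorem now follows from Theorem \ref{th:gauss}(iii).

\subsection{Proof of Theorem \ref{th:tukey}}

Assume that $\theta_0=0$, and let $B_u=\{x:u^Tx\ge0\}$ for $|u|=1$. By C2, $\nabla f_0$ is integrable. Hence, uniformly in $u$,
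\begin{equation}\label{eq:depth}
P_0(B_u+t)=\tfrac12-l_t(u)+o(|t|),\qquad l_t(u)=-\int_{B_u}t^T\nabla f_0 .
\end{equation}
The left side depends on $t$ only through $u^Tt$. So $l_t(u)=c(u)u^Tt$, where $c$ is continuous and even. It is positive because $f_0$ is positive.

Let $G(u)$ be the $P_0$-Brownian bridge evaluated at $B_u$. It is a random element of the space of odd continuous functions on the circle. The space $\HH$ consists of the functions $u\mapsto P_0(\chi\ind_{B_u})$ with $\chi\in L_2(P_0)$ and $P_0\chi=0$. Taking $\chi=-t^T\nabla f_0/f_0$ shows that $l_t\in\HH$. The space $\HH$ also contains every odd $C^1$ function $h$. To see this, parametrize the circle by the angle $\vartheta$. The angle of $X_1$ has a density $p$ that is bounded below, and we may take $\chi=h'(\vartheta-\pi/2)/(2p(\vartheta))$.

For an odd continuous $w$, the function $t\mapsto\|w-l_t\|_\infty=\max_u(w-l_t)(u)$ is convex and coercive. It has a unique minimizer $T(w)$; compare \cite{No}. Indeed, suppose that $t_1\ne t_2$ are minimizers, with midpoint $t$. The minimum is then positive, and $w-l_t$ can attain it only at directions orthogonal to $t_1-t_2$. By oddness it does so at exactly one direction $u_0$. Replacing $t$ by $t+\epsilon u_0$ lowers the maximum, a contradiction. Uniqueness implies that $T$ is continuous and that
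\begin{equation}\label{eq:T}
T(\lambda w+l_t)=\lambda T(w)+t,\qquad\lambda\in\R,\ t\in\R^2.
\end{equation}
Let $D=\{w:a^TT(w)\le0\}$. By \eqref{eq:T} and Lemma \ref{lem}(c) with $h=l_a$, we have $a^TT(W)\ne0$ a.s.

\begin{proof}[Verification of Condition \textup{1} in Theorem \ref{th:general}]
Let $f=\ind_B-P_0B$, with $B$ a closed half-plane. Uniformly in $B$, $R_nf=O_P(n^{-1})$ for the posterior. For Efron's bootstrap, write $f=(f-\mathbb P_nf)+\mathbb P_nf$, and apply (E1) conditionally to the $|N-n|$ points that make up $R_n$. This gives $R_nf=O_P(n^{-3/4})$ uniformly. By \eqref{eq:rep} and (E1), uniformly in $B$,
\[
\sqrt n(P^*-P_0)B=n^{-1/2}\sum_{i=1}^n\xi_if(X_i)+o_P(1).
\]
For $r$ draws these processes converge jointly. By the covariance calculation used for Theorem \ref{th:cube}, each limit is the sum of a common $P_0$-Brownian bridge and an independent one.

In particular, $\sup_\theta|d(\theta,P^*)-d(\theta,P_0)|=O_P(n^{-1/2})$. We have $d(0,P_0)=1/2$, and positivity of $f_0$ gives $d(\theta,P_0)\le1/2-\min(|\theta|,1)/C$. Hence $\theta(P^*)=O_P(n^{-1/2})$, and part (ii) follows from \eqref{eq:quant}.

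By \eqref{eq:depth} and asymptotic equicontinuity, jointly in $j\le r$ and uniformly on compact sets,
\[
\sqrt n\big\{d(t/\sqrt n,P_j^*)-\tfrac12\big\}\rightsquigarrow\min_u(G+G_j-l_t)(u)=-\|G+G_j-l_t\|_\infty .
\]
By (E3), $(\sqrt n\,\theta(P_j^*))_{j\le r}\rightsquigarrow(T(G+G_j))_{j\le r}$. Since $a^TT(W)\ne0$ a.s., Condition 1 follows.
\end{proof}

\begin{proof}[Verification of Condition \textup{2}]
By \eqref{eq:T}, Lemma \ref{lem}(b) applies with $\mathcal Rw=-w$.
\end{proof}

\begin{proof}[Verification of Condition \textup{3}]
Suppose that $D$ is a half-space. For $h\in\HH$, $T(W+\lambda h)/\lambda\to T(h)$ as $\lambda\to\infty$. So, by Lemma \ref{lem}(a),
\begin{equation}\label{eq:sign}
a^TT(h)>0\ \Longrightarrow\ \langle e,h\rangle>0 .
\end{equation}
If $T(h)=0$, we apply \eqref{eq:sign} to $\pm h+\epsilon l_a$ and let $\epsilon\downarrow0$. This gives $\langle e,h\rangle=0$.

Let $h_1=\cos3\vartheta$, and let $g$ be an odd $C^1$ function that vanishes near the six extremal points of $h_1$. For small $\epsilon\ge0$, the function $h_1+\epsilon g$ has supremum norm $1$ and equals $1$ at three directions whose sum is zero. Every $l_t$ is nonpositive at one of these directions, so $T(h_1+\epsilon g)=0$. Hence $\langle e,g\rangle=0$.

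The same argument applies with $h_1=\sin3\vartheta$, whose extremal points are different. By an even partition of unity, $e$ is orthogonal to every odd $C^1$ function. But an odd $C^1$ function $h$ that is uniformly close to $l_a$ has $a^TT(h)>0$. This contradicts \eqref{eq:sign}.
\end{proof}

\end{document}
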